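\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}

\title{Realizing gonality sequences via secant planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

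\begin{abstract}
The $k$th gonality $d_k$ of an algebraic curve is the least degree of a linear series of rank $k$ on it. We ask which sequences $d_1<\cdots<d_r$ occur. For every $r\geq 3$ we solve this problem in the range $d_r\leq d_1+d_2-c$, where $c$ depends only on $r$: the conditions are $d_2\leq 2d_1$ and $d_n-d_k\geq n-k+\lfloor n/k\rfloor-1$. For $r=3$ we solve it with no restriction on the range, apart from finitely many triples. Necessity rests on a new existence theorem: for $n\geq 3$, every smooth curve of large degree in $\mathbb{P}^n$, of any genus, has all the secant planes that a dimension count predicts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

How small can the degree of a nondegenerate map from a given curve $C$ to $\PP^k$ be? The answers for all $k$ make up the \emph{gonality sequence}
$$d_k(C)=\min\{d:\ C \mbox{ carries a } g^k_d\},\qquad k=1,2,3,\dots$$
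The Brill--Noether theorem computes this sequence for a general curve. On special curves it can be quite irregular, and it is natural to ask which sequences are possible at all.

Two constraints are elementary: the sequence is strictly increasing, and $d_{j+k}\leq d_j+d_k$. Projection suggests a third. If a curve of degree $d$ in $\PP^n$ meets a linear space of codimension $k+1$ in $e$ points, then it carries a $g^k_{d-e}$. Such linear spaces depend on $(n-k)(k+1)$ parameters, and each point of intersection should impose $k$ conditions. So one expects to reach
$$e=s(n,k):=\floor{\frac{(n-k)(k+1)}{k}}=n-k+\floor{\frac nk}-1.$$
We prove that this expectation is correct in large degree, smooth plane curves aside, and that in a wide range there are no other constraints.

\begin{mainthm}
\label{thm:A}
For each $r\geq 3$ there is a constant $c$ with the following property. Let $d_1<\cdots<d_r$ be integers with $d_r\leq d_1+d_2-c$. They are the first $r$ gonalities of some curve if and only if $d_2\leq 2d_1$ and
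\begin{equation}
\label{eq:secantIneq}
d_n-d_k\geq s(n,k)\qquad\mbox{for all } 1\leq k<n\leq r.
\end{equation}
\end{mainthm}

\begin{mainthm}
\label{thm:B}
Let $x,y,z$ be integers, with $x$ sufficiently large. They are the first three gonalities of some curve if and only if one of the following holds.
\begin{enumerate}
\item $y=x+1$ and $z=2x$.
\item $x+2\leq y\leq 2x$ and $\max\{y+1,\,x+4\}\leq z\leq x+y-1$.
\item $y=2x$ and $z=3x$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}
\label{thm:C}
Fix integers $1\leq k<n$, and let $d$ be sufficiently large in terms of $n$. Let $(L,V)$ be any $g^n_d$ on any curve; if $n=2$, assume that it is not very ample. Then there is an effective divisor $D$ of degree $s(n,k)$ with $\dim V(-D)\geq k+1$.
\end{mainthm}

Theorem \ref{thm:A2} extends Theorem \ref{thm:A} to a larger range that takes longer to describe.

The ground field is $\mathbb{C}$. Curves are smooth, projective and connected unless we say otherwise. A $g^n_d$ is a pair $(L,V)$ with $\deg L=d$, $V\subseteq H^0(L)$ and $\dim V=n+1$, and $V(-D)$ is the subspace of sections vanishing on $D$.

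\subsection{Remarks on the theorems}

Since $d_3\leq 3d_1$, Theorem \ref{thm:B} decides all but finitely many triples. Theorem \ref{thm:A} decides almost all quadruples: by Lemma \ref{lem:pencilTrick}, an undecided quadruple either satisfies $d_2=2d_1$ or lies within bounded distance of the hyperplane $d_4=d_1+d_2$. For $r\geq 4$ we do not classify the sequences outside the range of Theorem \ref{thm:A2}. We have not computed any of the constants.

The degree hypothesis in Theorem \ref{thm:C} cannot be dropped. An intersection of two cubics in $\PP^3$ has degree $9$ and no $4$-secant line, although $s(3,1)=4$. There are similar examples in every $\PP^n$ \cite{elms}.

\subsection{Background}

Gonality sequences were studied by Lange and Newstead \cite{ln} in connection with vector bundles, and systematically by Lange and Martens \cite{lm}. They also govern the syzygies of secant varieties \cite{ckp}. They are known for several classes of curves, including smooth plane curves, by a theorem of Noether \cite{har}, and curves on a smooth quadric \cite{cdjp}. Much of the literature constructs curves that violate the slope inequality $d_k/k\geq d_{k+1}/(k+1)$ \cite{lm,bal,km,bb}. Theorems \ref{thm:A} and \ref{thm:B} concern the problem underlying these examples.

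\begin{qu}
\label{qu:realize}
Which sequences $(d_1,\dots,d_r)$ are the first $r$ gonalities of a curve?
\end{qu}

The analogous question for graphs is treated in \cite{admyy}, and for triples by Fessler, Jensen, Kelsey and Owen \cite{fjko}. The last section of \cite{fjko} studies algebraic curves with two consecutive gonalities differing by $1$. In particular, case (1) of Theorem \ref{thm:B} is the known case of smooth plane curves. It is also known that $z=x+y$ forces case (3) \cite{ln}. I know of no earlier answer to Question \ref{qu:realize} for any $r\geq 3$.

Theorem \ref{thm:C} concerns an older problem.

\begin{qu}
When does a linear series have the secant divisors it is expected to have?
\end{qu}

The formulas of Cayley, Castelnuovo and Macdonald give the virtual number of secant planes \cite[Chapter VIII]{acgh}, but this number is an alternating sum and can vanish. The closest earlier result is due to Coppens and Martens \cite{cm}. In our notation it gives secant divisors of degree $s(n,k)-1$, one less than expected, for complete series of large degree. The missing point is what the exact classifications above require. Secant planes on curves with general moduli are studied in \cite{far,cot}.

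\subsection{Moving between a curve and a surface}

The virtual number of secant planes is a polynomial $P(d,g)$ in the degree and genus. It is nonzero unless $g$ has order $d^2$, and in that case the curve lies on a surface $Y$ of bounded degree. The multiples of a divisor class on $Y$ trace out a parabola in the $(d,g)$-plane. We show in Section \ref{sec:poly} that, with two exceptions, $P$ does not vanish on any such parabola. This produces a secant plane to some \emph{other} curve on $Y$. In Section \ref{sec:secants} we copy a finite jet of that curve into the linear system of the original one, and then deform.

For the converse we build curves in $\PP^1\times\cdots\times\PP^r$ on which every series of low degree comes from the ambient space. Section \ref{sec:extend} extends such series to a surface, by a standard argument going back to Serrano, Reider and Lazarsfeld \cite{ser,rei,laz}. Section \ref{sec:product} constructs the surface. To obtain every multidegree we make it contain some auxiliary curves, and we control its Picard group by Noether--Lefschetz theory with a base locus, in the spirit of \cite{lop}.

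\subsection{Further questions}

Our constants come from a boundedness argument and are presumably far too large.

\begin{qu}
What is the least degree from which Theorem \ref{thm:C} holds? Which small triples are exceptions to Theorem \ref{thm:B}?
\end{qu}

Outside the range of Theorem \ref{thm:A2}, the multiplication maps between minimal series begin to matter.

\begin{qu}
For each $r$, is the closure of the set of rays spanned by the vectors $(d_1(C),\dots,d_r(C))$ a finite union of polyhedral cones?
\end{qu}

\section{The secant polynomial}
\label{sec:poly}

The essential case of Theorem \ref{thm:C} is the one where $k$ divides $n$. In this section we fix integers $k,f\geq 1$ and put
$$n=k(f+1),\qquad e=s(n,k)=f(k+1).$$

\subsection{Definition and special values}

For a line bundle $L$ on a smooth curve or surface $X$, let $L^{[e]}$ be the tautological bundle on the Hilbert scheme $X^{[e]}$, with fiber $H^0(L|_Z)$ at $Z$. Given $V\subseteq H^0(L)$ of dimension $n+1$, let
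$$\Sigma(X)=\{Z\in X^{[e]}:\ \dim\ker\left(V\to H^0(L|_Z)\right)\geq k+1\}.$$
This degeneracy locus has expected codimension $f(k+1)=e$. By the Porteous formula \cite[Theorem 14.4]{ful}, the class
$$\Delta(L)=\det\left(c_{f+j-i}(L^{[e]})\right)_{0\leq i,j\leq k}$$
is represented by a cycle supported on $\Sigma(X)$.

Let $C$ have genus $g$ and $L$ degree $d$. In terms of the usual classes $x,\theta$ on $C^{[e]}$ we have \cite[Chapter VIII]{acgh}
\begin{equation}
\label{eq:ch}
\ch L^{[e]}=(d-g+1)+(e-d+g-1+\theta)\exp(-x),\qquad \int x^{e-j}\,\frac{\theta^j}{j!}=\binom gj.
\end{equation}
Hence $\int\Delta(L)$ is a polynomial $P(d,g)$, the \emph{secant polynomial}. If $P(d,g)\neq0$, then $\Sigma(C)$ is nonempty. The next lemma collects what we need from this classical calculation.

\begin{lemma}
\label{lem:values}
The secant polynomial has the following properties.
\begin{enumerate}
\item Every monomial $d^ag^b$ in $P$ satisfies $a+2b\leq e$.
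\item $P(d,0)$ has degree $e$. Its roots are integers, all at least $kf$, and $kf$ is a simple root.
\item $P(n+g,g)$ is a nonzero constant times $\binom ge$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the partition with $k+1$ parts equal to $f$. By the dual Cauchy identity, $\Delta(L)$ is the coefficient of the Schur polynomial $s_\nu(y_0,\dots,y_k)$ in the product of Chern polynomials $\prod_i c_{y_i}(L^{[e]})$. Put $\psi(x)=\prod_i(1-xy_i)$. By \eqref{eq:ch}, this product equals $\psi^{e-d+g-1}\exp(-\theta\psi'/\psi)$. Integrating shows that $P(d,g)$ is the coefficient of $x^es_\nu(y)$ in
$$\psi^{e-d-1}\,(\psi-x\psi')^g.$$
Part (1) follows because $\psi=1+O(x)$ and $\psi-x\psi'=1+O(x^2)$.

For $g=0$, the Cauchy identity and the hook-content formula show that $P(d,0)$ is a positive constant times
$$\prod_{i=0}^{k}\ \prod_{j=0}^{f-1}\,(d+1-e+j-i).$$
Its least root is $e-f=kf$, which arises only from $(i,j)=(0,f-1)$. This proves (2).

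The Porteous class of a map of bundles is unchanged when both are twisted by a line bundle. Twist $L^{[e]}$ and the trivial bundle of rank $n+1$ by a line bundle of class $x$. When $d=n+g$, their difference then has Chern character $(e-n-1)+\theta$, and so total Chern class $\exp\theta$. Thus $\Delta(L)$ is $\theta^e/e!$ times the number of standard tableaux of shape $\nu$, which proves (3).
\end{proof}

\subsection{Parabolas in the zero locus}

\begin{lemma}
\label{lem:parabola}
Let $q$ be a polynomial of degree $2$ with $q(0)=1$, and suppose that $P(d,q(d))$ vanishes identically. Then either $(k,n)=(1,2)$, or $(k,n)=(2,4)$ and $q(d)=\frac16(d-2)(d-3)$.
\end{lemma}

\begin{proof}
The polynomial $g-q(d)$ divides $P(d,g)$. Put $p=kf$, so that $n=p+k$ and $e=p+f$. Setting $g=0$ and using Lemma \ref{lem:values}(2), we find
$$q(d)=\frac{(d-u)(d-v)}{uv},\qquad u\geq p,\quad v\geq p+1.$$
Now set $d=n+g$. By Lemma \ref{lem:values}(3), the polynomial
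$$uv\,\big(q(n+g)-g\big)=g^2-(uv+u+v-2n)\,g+(n-u)(n-v)$$
has two distinct roots in $\{0,\dots,e-1\}$. Their sum is at most $2e-3$. Since $k+f\leq p+1$, we obtain
$$p^2+3p+1\ \leq\ uv+u+v\ \leq\ 2n+2e-3\ \leq\ 6p-1.$$
Therefore $(p-1)(p-2)\leq 0$. If $p=1$ then $(k,n)=(1,2)$. If $p=2$ then equality holds throughout, so $(u,v)=(2,3)$ and the roots are $e-2$ and $e-1$. Comparing products gives $(n-2)(n-3)=(e-2)(e-1)$. This fails for $(k,n,e)=(1,3,4)$, leaving $(k,n,e)=(2,4,3)$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}
\label{sec:secants}

We will twice use the following inequality. If $M,H,C$ are nef classes on a surface and $C^2>0$, then
\begin{equation}
\label{eq:hodge}
(M\cdot H)\,C^2\leq 2\,(M\cdot C)(H\cdot C).
\end{equation}
It follows by applying Cauchy--Schwarz to the projections of $M$ and $H$ to the negative definite space $C^\perp$.

\subsection{Curves of large genus}

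\begin{lemma}
\label{lem:surface}
Fix $n\geq3$, $m\geq1$ and $\varepsilon>0$. Let $C\subset\PP^n$ be a nondegenerate curve of sufficiently large degree $d$ and genus $g\geq\varepsilon d^2$. Then $C$ lies on a smooth projective surface $Y$ with the following properties.
\begin{enumerate}
\item The embedding of $C$ extends to a morphism $Y\to\PP^n$, birational onto its image.
\item $C^2\geq\varepsilon d^2$.
\item There is a reduced divisor $B\subset Y$, empty or with negative definite intersection matrix, such that $H^0(\cO_Y(C))\to H^0(\cO_Z(C))$ is surjective for every subscheme $Z\subset Y\setminus B$ of length at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Halphen's bound \cite{gp} states that a curve of degree $d>\sigma(\sigma-1)$ in $\PP^3$, lying on no surface of degree less than $\sigma$, has $g\leq 1+\frac d2(\sigma+\frac d\sigma-4)$. Fix an integer $\sigma>1/\varepsilon$ and general coordinates $x_0,\dots,x_n$. For each $j\geq3$, the bound gives a nonzero form $F_j(x_0,x_1,x_2,x_j)$ of degree less than $\sigma$ vanishing on $C$. The image of $C$ under $(x_0:x_1:x_2)$ has degree $d>\sigma$, so the leading coefficient of $F_j$ in $x_j$ does not vanish identically on $C$. The locus $F_3=\cdots=F_n=0$ is therefore quasi-finite over $\PP^2$ near a general point of $C$. A component containing $C$ is an integral surface $S$ of degree at most $\sigma^{n-2}$.

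Such surfaces form a bounded family. By resolving generic fibers and using Noetherian induction, we find an integer $c$ such that each of them has a resolution $Y\to S$ and a very ample divisor $H$ on $Y$ with these properties: the resolution is an isomorphism outside a (possibly singular or reducible) curve of degree at most $c$ in $S$; the class $cH-K_Y$ is ample; and $cL-H$ is effective, where $L$ is the pullback of $\cO(1)$.

For large $d$, the curve $C$ has a strict transform in $Y$, isomorphic to $C$ because $C$ is smooth. Its degree is too large for it to be a component of a member of $|cL-H|$. Hence $H\cdot C\leq cd$, and
$$C^2=2g-2-K_Y\cdot C\geq 2\varepsilon d^2-2-c^2d\geq\varepsilon d^2.$$

Put $t=m+c+2$. For large $d$ the class $C-tH$ has positive square and meets the nef class $C$ positively, so it is big. Let $C-tH=Q+R$ be its Zariski decomposition, with $Q$ nef. The support $B$ of $R$ is empty or negative definite. Put $M=C-\floor{R}-mH$. For $i=1,2$,
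$$M-iH=K_Y+\ceil{Q+(c+2-i)H-K_Y},$$
and the $\QQ$-divisor being rounded is ample. On a smooth surface, $K_Y+\ceil{D}$ has no higher cohomology for any nef and big $\QQ$-divisor $D$; no normal crossing hypothesis is needed \cite{sak}. So $M$ is $0$-regular with respect to $H$, and hence globally generated. Thus $C-\floor{R}=M+mH$ separates all subschemes of length at most $m$. Multiplying by the equation of $\floor{R}$ gives (3).
\end{proof}

\subsection{Copying a secant plane}

\begin{prop}
\label{prop:embedded}
Theorem \ref{thm:C} holds when $n\geq3$, $k$ divides $n$, and the series is very ample.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec:poly}, and must show that $\Sigma(C)\neq\emptyset$. By Lemma \ref{lem:values}(1) and (2), there is an $\varepsilon>0$ such that $P(d,g)\neq0$ whenever $d$ is large and $g\leq\varepsilon d^2$. So we may assume that $g\geq\varepsilon d^2$. Take $Y$ and $B$ from Lemma \ref{lem:surface} with $m=e(2e+1)$, and regard $(L,V)$ as a linear system on $Y$. It suffices to find a member of $\Sigma(Y)$ contained in $C$.

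\emph{Step 1: an intersection number.} For every divisor $D$ on $Y$,
\begin{equation}
\label{eq:universal}
\int_{Y^{[e]}}c_e(D^{[e]})\,\Delta(L)=P\left(D\cdot L,\ 1+\tfrac12(D^2+D\cdot K_Y)\right).
\end{equation}
Indeed, if $D$ is very ample, the equation of a smooth curve $C'\in|D|$ induces a section of $D^{[e]}$ whose zero scheme is $C'^{[e]}$, of codimension $e$. This gives \eqref{eq:universal} for such $D$. Both sides are polynomial in the class of $D$, the left by Grothendieck--Riemann--Roch, so the formula holds in general.

Let $A$ be the orthogonal projection of $L$ to the space of $\QQ$-classes orthogonal to all components of $B$. Since $B$ is negative definite, $A\cdot L=A^2\geq L^2>0$. For $D$ a multiple of $A$ and $\delta=D\cdot L$, the right side of \eqref{eq:universal} is $P(\delta,q(\delta))$, where
$$q(\delta)=1+\frac{A\cdot K_Y}{2A^2}\,\delta+\frac{\delta^2}{2A^2}.$$

Suppose that this vanishes identically. By Lemma \ref{lem:parabola}, $(k,n)=(2,4)$ and $A^2=3$. The image of $Y$ is then a nondegenerate cubic surface in $\PP^4$, and so it is covered by lines. The strict transform $F$ of a general such line is nef, and \eqref{eq:hodge} gives $F\cdot C\geq C^2/2d\geq3$. So $C$ has a trisecant line, as required. We may therefore assume that \eqref{eq:universal} is nonzero for some integral multiple $A'$ of $A$.

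\emph{Step 2: a family of secant schemes avoiding $B$.} The class $\Delta(L)$ is represented by an $e$-cycle on $\Sigma(Y)$. So there is an irreducible closed subvariety $T\subseteq\Sigma(Y)$ of dimension $e$ with
$$\int_T c_e(A'^{[e]})\neq0.$$
Suppose that every member of $T$ meets $B$. Then for some component $B_1$ of $B$, there is an irreducible $T'\subseteq\{(Z,b)\in T\times B_1: b\in Z\}$ that is finite and surjective over $T$. On $T'$, evaluation at $b$ maps $A'^{[e]}$ onto the pullback of $\cO_{B_1}(A')$. This line bundle is numerically trivial, so the top Chern number vanishes, a contradiction. Hence the smooth points of $T$ that represent schemes disjoint from $B$ form a dense open set $U$.

\emph{Step 3: copying a jet.} The polynomial $D\mapsto\int_Tc_e(D^{[e]})$ is not zero. So it is nonzero at some $D$ for which $H^0(D)$ generates $D^{[e]}$. For general $s\in H^0(D)$, the induced section of $D^{[e]}|_T$ has a zero $Z$, and by Bertini's theorem $Z$ lies in $U$ and is a transverse zero. Up to sign, the derivative of the section at $Z$ is
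$$T_ZT\subseteq\operatorname{Hom}(\cI_Z,\cO_Z)\longrightarrow H^0(\cO_Z(D)),\qquad \varphi\mapsto\varphi(s).$$
It depends only on $s$ modulo $\cI_Z^2$.

Trivialize $\cO_Y(D)$ and $\cO_Y(C)$ near $Z$. The ideal $\cI_Z^2$ has colength at most $m$, so Lemma \ref{lem:surface}(3) provides $s'\in H^0(\cO_Y(C))$ congruent to $s$ modulo $\cI_Z^2$. The section of $\cO_Y(C)^{[e]}|_T$ induced by $s'$ also has a transverse zero at $Z$. By the implicit function theorem, every section near $s'$ vanishes on some member of $T$. The sections with this property form a Zariski closed set, because $T$ is complete. So all sections of $\cO_Y(C)$ have it, including the equation of $C$.
\end{proof}

\subsection{Reduction to embedded curves}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix $k$ and induct on $n$, starting from the trivial case $n=k$, where $s(k,k)=0$. If $k\nmid n$, then $k\geq2$ and $s(n,k)=s(n-1,k)+1$. Subtract any point, and apply the inductive hypothesis to a resulting $g^{n-1}_{d-1}$.

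If $k\mid n$, then $s(n,k)=s(n-1,k)+2$. By Proposition \ref{prop:embedded} we may assume that the series is not very ample. Then $V(-E)$ contains a $g^{n-1}_{d-2}$ for some effective $E$ of degree $2$. The inductive hypothesis applies unless $n=3$ and this $g^2_{d-2}$ is very ample. In that case $C$ is a smooth plane curve with $L=\cO_C(1)(E)$. For $d\geq7$ the bundle $K_C(-1)$ is very ample, so Riemann--Roch gives $h^0(L)=3$. This contradicts $\dim V=4$.
\end{proof}

\section{Extending linear series to a surface}
\label{sec:extend}

\subsection{The extension lemma}

The next lemma is a version of the results in \cite{ser,rei,laz}. We include a proof to make the uniformity clear.

\begin{lemma}
\label{lem:extend}
Fix a smooth projective surface $Y$, an ample divisor $H$, and constants $r,\kappa$. Let $C\subset Y$ be a curve with $H\cdot C$ sufficiently large and $\kappa\,C^2\geq(H\cdot C)^2$. Consider a basepoint-free $g^k_\delta$ on $C$ with $1\leq k\leq r$ and $\delta\leq\kappa\,H\cdot C$. Then it is the moving part of the restriction of a $k$-dimensional linear system on $Y$ without fixed components. The class $M$ of this system is nef and satisfies $M\cdot H\leq4r\kappa^2$. Moreover
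$$\delta=M\cdot C-\beta,\qquad 0\leq\beta\leq M^2,$$
where $\beta$ is the length of the intersection of $C$ with the base scheme.
\end{lemma}

In particular, $M$ lies in a finite set of numerical classes, and $\beta$ is bounded independently of $C$.

\begin{proof}
First let $\phi=w_1/w_0$ be a nonconstant function of degree $\delta'\leq\delta$, where $w_0,w_1$ generate a line bundle $A$ on $C$. Let $\cE$ be the dual of the kernel of $(w_0,w_1):\cO_Y^2\to A$. It is a vector bundle with $c_1=C$ and $c_2=\delta'$. It comes with a map $\cO_Y^2\to\cE$ which is an isomorphism off $C$, and whose kernel along $C$ is spanned by $(w_0,w_1)$.

Since $C^2>4\delta'$, Bogomolov's instability theorem (see \cite{laz}) gives an exact sequence
$$0\to\cO_Y(C-D)\to\cE\to\cI_Z(D)\to0$$
with $Z$ finite and $C-2D$ in the positive cone. Let $s_0,s_1\in H^0(D)$ be the images of the two sections of $\cE$. They generate $\cI_Z(D)$ off $C$. Since $C$ is nef, $0\leq D\cdot C\leq\frac12C^2$, and so no member of $|D|$ contains $C$. Thus $s_0,s_1$ have finitely many common zeros, and $D$ is nef. On $C$ we have $w_0s_0+w_1s_1=0$, so $-s_0/s_1$ extends $\phi$.

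The Hodge index theorem gives $D^2\leq(D\cdot C)^2/C^2\leq\frac12D\cdot C$. Together with $D\cdot(C-D)\leq\delta'$, this yields $D\cdot C\leq2\delta$. Now \eqref{eq:hodge} gives $D\cdot H\leq4\kappa^2$.

Write the map defined by the $g^k_\delta$ as $(1:\phi_1:\cdots:\phi_k)$, and extend each $\phi_i$ in this way. The extensions, together with $1$, span a linear system without fixed components. Its class $M$ is their least common polar divisor, so $M\cdot H\leq4k\kappa^2$. The base scheme lies in the intersection of two general members, so it has length at most $M^2$.
\end{proof}

\subsection{Plane curves with two multiple points}

The following curves supply the boundary cases of Theorem \ref{thm:B}. Let $Y$ be the plane blown up at two distinct points. Let $\Lambda$ be the class of a line, and $F_1,F_2$ the classes of the pencils of lines through the two points. These three classes are basepoint-free, and they freely generate the semigroup of nef classes.

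\begin{prop}
\label{prop:plane}
Let $x$ be sufficiently large, $x+1\leq n\leq2x+1$, and $1\leq\nu\leq\min\{2,n-x\}$. Then the class $(n-x)F_1+\nu F_2+(x-\nu)\Lambda$ contains a curve, and every curve in it has first three gonalities
$$\big(x,\ \min\{n,2x\},\ x+n-\nu\big).$$
In particular, a smooth plane curve of degree $x+1$ has first three gonalities $(x,x+1,2x)$.
\end{prop}

\begin{proof}
The class is basepoint-free with square at least $x^2$, so it contains a curve $C$. We have $F_1\cdot C=x$, $F_2\cdot C=n-\nu$ and $\Lambda\cdot C=n$. The classes $F_1$, $\Lambda$, $2F_1$ and $F_1+F_2$ give the upper bounds.

For the lower bounds, apply Lemma \ref{lem:extend} to a $g^k_\delta$ of minimal degree, with $k\leq3$. If $M=aF_1$, then $\beta=0$ and $a\geq k$, so $\delta\geq kx$, which is enough. Otherwise, write $M$ as a sum of $w$ generators. Then $\delta\geq(w-1)x+n-O(1)$. This is enough when $w\geq3$, and when $w=2$ and $k\leq2$.

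If $w=1$, then either $k=1$ and $\delta\geq\min\{n-\nu,n-1\}\geq x$, or $k=2$, $M=\Lambda$ and $\delta=n$.

Suppose finally that $w=2$ and $k=3$. The system is not composed with a pencil, since that would force $w\geq3$. Its image is thus a surface of degree at least $2$. So two general members meet in at least two points off the base scheme, and $\beta\leq M^2-2$. The possible classes are $F_1+F_2$, $F_1+\Lambda$, $F_2+\Lambda$ and $2\Lambda$. They give the lower bounds
$$x+n-\nu,\qquad x+n-1,\qquad 2n-\nu-1,\qquad 2n-2$$
for $\delta$, and each is at least $x+n-\nu$.

For the last assertion, blow up two points of the plane curve.
\end{proof}

\section{Curves in a product of projective spaces}
\label{sec:product}

Fix $r\geq3$. Let $\Pi=\PP^1\times\cdots\times\PP^r$ and $N=\dim\Pi$, and let $L_1,\dots,L_r$ be the hyperplane classes. For $a\in\ZZ_{\geq0}^r$, put
$$L_a=\sum_ia_iL_i,\qquad h(a)=h^0(\Pi,L_a)=\prod_i\binom{a_i+i}{i}.$$
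A \emph{flat} is a product $W\subset\Pi$ of linear subspaces, of codimension $q(W)\geq2$. The flats form finitely many families, each a product of Grassmannians. Let $\tau(W)$ be the dimension of the family containing $W$, and put
$$e(W)=\floor{\frac{\tau(W)}{q(W)-1}}.$$
For example, if $W$ is the preimage of a linear space of codimension $k+1$ in the factor $\PP^n$, then $e(W)=s(n,k)$.

\subsection{A surface}

\begin{lemma}
\label{lem:goodSurface}
Fix a very ample class $H$ on $\Pi$ and a constant $\kappa$. For some $t$, there is a smooth complete intersection $Y$ of $N-2$ members of $|tH|$ with the following properties.
\begin{enumerate}
\item The map $\Pic Y\to\ZZ^r$, $D\mapsto(D\cdot L_i)_i$, is surjective, and each $H^0(\Pi,L_i)$ restricts injectively to $Y$.
\item If $|M|$ is nonempty without fixed components and $M\cdot H\leq\kappa t^{N-2}$, then $M=L_a|_Y$ for some $a\in\ZZ^r_{\geq0}$, and $H^0(\Pi,L_a)\cong H^0(Y,M)$.
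\item For each family of flats $W$, put $m=e(W)+1$. The curvilinear subschemes of $Y$ of length $m$ that lie in some member of the family form a set of dimension less than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hodge index theorem,
$$\|A\|^2=\frac{2(A\cdot H^{N-1})^2}{H^N}-A^2\cdot H^{N-2}$$
is a positive definite form on $\Pic\Pi$. Let $\cA$ be the finite set consisting of the $L_i$ and all classes with $\|A\|\leq2\kappa$. Choose $\ell\geq3$ larger than every $e(W)$ and every $h^0(A)$, $A\in\cA$.

Consider maps $\gamma_0,\dots,\gamma_r:\PP^1\to\Pi$, where $\gamma_0$ has degree $\ell$ in every factor, and $\gamma_j$ has degree $\ell+1$ in the $j$th factor and $\ell$ in the others. We parameterize them by tuples of binary forms. Let $G$ be the open set where they are embeddings with disjoint images $\Gamma_0,\dots,\Gamma_r$, none of which lies in a divisor with class in $\cA$. It is nonempty, because $\PP^3$ is a factor of $\Pi$ and each $\Gamma_j$ can pass through $\ell$ general points. Put $\Gamma=\bigcup_j\Gamma_j$. Choose $t_0$ such that $\cI_\Gamma(t_0H)$ is globally generated for all points of $G$, and let $t\gg t_0$.

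Let $Y$ be cut out by $F_1,\dots,F_{N-2}\in H^0(\cI_\Gamma(tH))$, where the $\gamma_j$ and $F_1,\dots,F_{N-3}$ are general and $F_{N-2}$ is very general. By Bertini's theorem, $Y$ and the threefold $X$ cut out by $F_1,\dots,F_{N-3}$ are smooth. Along $\Gamma$, this holds because at each step the twisted conormal bundle is globally generated of rank at least $2$. The Koszul complex gives $H^0(\Pi,A)\cong H^0(Y,A)$ for all $A\in\cA$. The classes $\Gamma_j-\Gamma_0$ map to the standard basis of $\ZZ^r$, which proves (1).

\emph{Proof of (2).} The Grothendieck--Lefschetz theorem gives $\Pic X=\Pic\Pi$. Let $\widetilde X$ be the blowup of $X$ along $\Gamma$, with exceptional divisor $E$. Then $Y$ is a very general member of the very ample system $|tH-E|$ on $\widetilde X$. Moishezon's form of the Noether--Lefschetz theorem \cite{moi} states that such a member has $\Pic Y=\Pic\widetilde X$, provided that $h^{2,0}(Y)>h^{2,0}(\widetilde X)$. Here $h^{2,0}(\widetilde X)=0$ and $K_Y$ is effective. So we may write
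$$M=A+\sum_jn_j\Gamma_j,\qquad A\in\Pic\Pi.$$

By adjunction, $\Gamma_j^2\leq-t$. Consider the form $\|M\|_Y^2=2(M\cdot H)^2/(H|_Y)^2-M^2$ on $\Pic Y$, and put $w^2=\sum n_j^2$. Expanding gives
$$\|M\|_Y^2\ \geq\ t^{N-2}\|A\|^2-c_0\|A\|\,w+tw^2\ \geq\ \tfrac12\,t^{N-2}\|A\|^2,$$
where $c_0$ is independent of $t$, and the second inequality holds for large $t$. On the other hand $M$ is nef, so $\|M\|_Y^2\leq2\kappa^2t^{N-2}$. Hence $A\in\cA$.

Now $0\leq M\cdot\Gamma_j=A\cdot\Gamma_j+n_j\Gamma_j^2$ forces $n_j\leq0$ for large $t$. A nonzero section of $M$ therefore gives a nonzero section of $A$ on $\Pi$, vanishing on each $\Gamma_j$ with $n_j<0$. By the definition of $G$, all $n_j$ are zero. Finally, $A$ is effective, so $A=L_a$ with $a\geq0$.

\emph{Proof of (3).} Fix a curvilinear scheme $Z\subset\Pi$ of length $m$. We claim that the condition $Z\subset Y$ has codimension at least $(N-2)m$ in the space of all choices $(\gamma_j,F_i)$.

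There are finitely many possibilities for the scheme $Z'=Z\cap\Gamma$. Fix one, of length $m'$. The embeddings $\iota$ of $Z'$ in the disjoint union of the $r+1$ copies of $\PP^1$ depend on $m'$ parameters. For each $\iota$, requiring $\gamma\circ\iota$ to be the inclusion of $Z'$ imposes $Nm'$ independent linear conditions on the binary forms, since $\ell\geq m'$. So $Z'\subset\Gamma$ has codimension at least $(N-1)m'$ in $G$. Given $\Gamma$ with $Z\cap\Gamma=Z'$, the space $H^0(\cI_\Gamma(tH))$ surjects onto $\cI_{Z'}/\cI_Z$, since $t\geq t_0+m$. So vanishing on $Z$ imposes $m-m'$ conditions on each $F_i$. The total is at least $(N-1)m'+(N-2)(m-m')$, which proves the claim.

The curvilinear schemes of length $m$ lying in members of our family of flats depend on at most $\tau+m(N-q)$ parameters. By the claim, those on a general $Y$ depend on at most $\tau-m(q-2)$ parameters. This is less than $m$, because $m(q-1)>\tau$.
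\end{proof}

\subsection{Curves of every large multidegree}

\begin{prop}
\label{prop:curves}
There is a constant $b=b(r)$ with the following property. For all integers $d_1,\dots,d_r$ with $b\leq d_1\leq d_i\leq rd_1$, there is a curve $C\subset\Pi$ such that:
\begin{enumerate}
\item $H^0(\Pi,L_i)$ restricts to a $g^i_{d_i}$ on $C$, for each $i$;
\item $\length(C\cap W)\leq e(W)$ for every flat $W$;
\item every basepoint-free $g^k_\delta$ on $C$ with $1\leq k\leq r$ and $\delta\leq rd_1$ is the moving part of the restriction of a $(k+1)$-dimensional subspace of some $H^0(\Pi,L_a)$. The length $\beta=\sum_ia_id_i-\delta$ of its base scheme on $C$ is at most $b$, and is zero if $L_a$ is a multiple of $L_1$.
\end{enumerate}
\end{prop}

\begin{proof}
For a real ample class $H$ on $\Pi$, the map
$$T_H:\Pic\Pi\otimes\RR\to\RR^r,\qquad D\mapsto(D\cdot H^{N-2}\cdot L_i)_i$$
is invertible by the Hodge index theorem. Given $v\in[1,r]^r$, the class $H_v=\sum_i(i/v_i)L_i$ has $T_{H_v}(H_v)$ equal to a positive multiple of $v$. Perturbing and rescaling $H_v$, we find a very ample integral class $H$, a number $\lambda>0$, and a neighborhood $U$ of $v$, such that $T_H^{-1}(v')-\lambda H$ is nef for all $v'\in U$. Finitely many such neighborhoods cover $[1,r]^r$. So we may fix $H,\lambda,U$ and assume that $d/d_1\in U$, where $d=(d_1,\dots,d_r)$.

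Take $Y$ and $t$ from Lemma \ref{lem:goodSurface} with $\kappa=r/\lambda+1$. From now on they are fixed and $d_1$ is large. The real class $D=t^{2-N}T_H^{-1}(d)$ satisfies $D\cdot L_i=d_i$ on $Y$, and $D-\lambda t^{2-N}d_1H$ is nef. Round the coefficients of $D$ to integers, and correct the bounded error in the degrees using Lemma \ref{lem:goodSurface}(1). This gives an integral class $D'$ on $Y$ with $D'\cdot L_i=d_i$ and $D'-D$ bounded.

For large $d_1$, the class $D'$ is very ample and separates subschemes of length $e(W)+1$ for all $W$. Let $C\in|D'|$ be general. Part (1) holds because $H\cdot C$ is too large for $C$ to lie in a divisor of class $L_i$ on $Y$. Part (2) follows from Lemma \ref{lem:goodSurface}(3), since a finite subscheme of $C$ is curvilinear, and each scheme of length $m=e(W)+1$ imposes $m$ conditions on $|D'|$.

The numbers $H\cdot C$ and $C^2$ have order $d_1$ and $d_1^2$, so Lemma \ref{lem:extend} applies to the series in (3). It gives a nef class $M$, from a finite set, with $M\cdot C\leq rd_1+O(1)$. Hence
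$$\lambda t^{2-N}d_1\,(M\cdot H)\leq M\cdot D\leq rd_1+O(1),$$
and so $M\cdot H\leq\kappa t^{N-2}$. Part (3) now follows from Lemma \ref{lem:goodSurface}(2) and the bound $\beta\leq M^2$, as $L_1^2=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}
\label{sec:proofA}

Call $a\in\ZZ^r_{\geq0}$ \emph{composite} if $\sum_ia_i\geq2$ and $L_a$ is not a multiple of $L_1$. For such $a$ we have $\sum_ia_id_i\geq d_1+d_2$ whenever $0<d_1<\cdots<d_r$. So Theorem \ref{thm:A} is a special case of the following.

\begin{thm}
\label{thm:A2}
For each $r\geq3$ there is a constant $c$ with the following property. Let $d_1<\cdots<d_r$ be integers such that
\begin{equation}
\label{eq:range}
d_k\leq\sum_ia_id_i-c\qquad\mbox{for all composite $a$ and all $k\leq r$ with $k<h(a)$.}
\end{equation}
They are the first $r$ gonalities of some curve if and only if $d_2\leq2d_1$ and \eqref{eq:secantIneq} holds.
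\end{thm}

\begin{proof}
Taking $L_a=L_1+L_2$ in \eqref{eq:range} shows that $d_3\leq d_1+d_2-c$. In particular $d_1>c$, so we may assume that all the $d_i$ are large.

\emph{Necessity.} The inequality $d_2\leq2d_1$ always holds. Theorem \ref{thm:C}, applied to a $g^n_{d_n}$, gives $d_k\leq d_n-s(n,k)$, unless $n=2$ and the curve is a smooth plane curve of degree $d_2$. In that case Proposition \ref{prop:plane} gives $d_3=d_1+d_2-1$, which is excluded once $c\geq2$.

\emph{Sufficiency.} For $k\geq3$, taking $L_a=L_1+L_{k-1}$ in \eqref{eq:range} gives $d_k\leq d_1+d_{k-1}$. Hence $d_k\leq kd_1$ for all $k$. Choose $c\geq b$, and let $C$ be the curve from Proposition \ref{prop:curves}. By part (1), $\delta:=d_k(C)\leq d_k$. A $g^k_\delta$ is basepoint-free by minimality, so part (3) gives $\delta=\sum_ia_id_i-\beta$ with $h(a)>k$. There are three cases.

\emph{Case 1: $L_a=a_1L_1$.} Then $a_1\geq k$ and $\beta=0$, so $\delta\geq kd_1\geq d_k$.

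\emph{Case 2: $L_a=L_n$ with $n\geq2$.} Then $n\geq k$. If $n=k$, the subspace is all of $H^0(\Pi,L_k)$, and $\delta=d_k$. If $n>k$, its base scheme is a flat $W$ with $e(W)=s(n,k)$. Part (2) and \eqref{eq:secantIneq} give $\delta\geq d_n-s(n,k)\geq d_k$.

\emph{Case 3: $a$ is composite.} Then $\delta\geq\sum_ia_id_i-b\geq d_k$ by \eqref{eq:range}.

Thus $d_k(C)=d_k$ for all $k\leq r$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}
\label{sec:proofB}

We need one more constraint, which is known \cite{ln}.

\begin{lemma}
\label{lem:pencilTrick}
On any curve, $d_2=2d_1$ or $d_4\leq d_1+d_2$.
\end{lemma}

\begin{proof}
Let $A_1,A_2$ be line bundles computing $d_1,d_2$. If $h^0(A_1\otimes A_2)\geq5$, then $d_4\leq d_1+d_2$. Otherwise the basepoint-free pencil trick gives $h^0(A_2\otimes A_1^{-1})\geq2\cdot3-4=2$. Hence $d_2-d_1\geq d_1$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
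\emph{Necessity.} We have $x<y\leq2x$ and $y<z\leq x+y$, and Theorem \ref{thm:C} gives $z\geq x+4$. If $y=x+1$, then a $g^2_y$ is very ample, since otherwise there would be a $g^1_{y-2}$. So $z=2x$ by Proposition \ref{prop:plane}. If $z=x+y$, then $d_4>x+y$, so $y=2x$ by Lemma \ref{lem:pencilTrick}. All other triples fall under case (2).

\emph{Sufficiency.} Proposition \ref{prop:plane} realizes case (1) with $(n,\nu)=(x+1,1)$, and case (3) with $(n,\nu)=(2x+1,1)$. With $n=y$ and $\nu=1,2$, it realizes the triples in case (2) that have $z\geq x+y-2$.

There remain the triples in case (2) with $z\leq x+y-3$. These satisfy \eqref{eq:secantIneq}. Let $C$ be the curve from Proposition \ref{prop:curves} for $r=3$ and $(d_1,d_2,d_3)=(x,y,z)$. Cases 1 and 2 in the proof of Theorem \ref{thm:A2} apply unchanged. In Case 3, since $x$ is large, the bound $\beta\leq b$ still gives $\delta\geq d_k$, unless $k=3$ and $L_a$ is $L_1+L_2$ or $2L_2$. In both of these cases $h(a)=6$, so the base scheme is the preimage of a line $\Lambda\subset\PP^5$. We bound $\beta$ using Proposition \ref{prop:curves}(2).

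Suppose that $L_a=L_1+L_2$. The fibers of $\Pi\to\PP^1\times\PP^2$ are flats with $e(W)=1$, so $C$ embeds in the Segre threefold. This threefold is cut out by quadrics, so $\beta\leq2$ unless it contains $\Lambda$. If it does, then $\Lambda$ has the form $\PP^1\times\{\mathrm{point}\}$ or $\{\mathrm{point}\}\times\mathrm{line}$. Its preimage is a flat with $e(W)=2$ or $3$, respectively. Thus $\delta\geq x+y-3\geq z$.

Suppose that $L_a=2L_2$. The Veronese surface is cut out by quadrics and contains no line, so it meets $\Lambda$ in a scheme of length at most $2$. The fibers of $C\to\PP^2$ have length at most $s(2,1)=2$, so $\beta\leq4$. Thus $\delta\geq2y-4\geq x+y-2>z$.

Therefore the first three gonalities of $C$ are $(x,y,z)$.
\end{proof}

\end{document}
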